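# The Brownian Mean Field model at weak friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnetization of the inertial Brownian Mean Field (BMF) model in the critical window $T-T_c=O(N^{-1/2})$, allowing the friction $\xi$ to depend on the number of particles $N$. At strong friction the magnetization is known to obey a stochastic Landau equation on a timescale proportional to $N^{1/2}$. We prove that this equation, with an explicit kinetic coefficient, holds for all $\xi\gg N^{-3/8}$, and that the exponent $3/8$ is sharp. For $\xi\sim N^{-3/8}$, trapped particles produce a different limiting diffusion, whose friction is anisotropic and depends on the amplitude. For $N^{-7/16}\ll\xi\ll N^{-3/8}$, the critical time splits in two. The modulus evolves on the timescale $N^{1/8}/\xi$ and the phase on the timescale $N^{7/8}\xi$. We determine both limiting processes with their constants. All the results are derived from the $N$-body dynamics without a closure assumption.

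## 1 Introduction

A system with long-range interactions relaxes very differently according to whether it is isolated or coupled to a thermal bath [1]. The simplest isolated example is the Hamiltonian Mean Field (HMF) model, in which $N$ particles on a circle attract each other through a cosine potential [2]. Adding a friction $\xi$ and the corresponding noise gives the BMF model [3]. It has a second order phase transition at $T_c=1/2$.

Chavanis [4] examined the fluctuations of the BMF model near $T_c$ for $\xi\to+\infty$. By closing the Fourier hierarchy of the stochastic Smoluchowski equation, he obtained the stochastic Landau equation for the magnetization,

$$\gamma\frac{d\mathbf M}{dt}=-2(T-T_c)\mathbf M-\frac{M^2}{2}\mathbf M+\sqrt{\frac{\gamma}{N}}\,\mathbf R(t),\tag{1}$$

where $\gamma=2\xi$ and $\mathbf R$ is a white noise. When $T-T_c=O(N^{-1/2})$, Eq. (1) gives $M\sim N^{-1/4}$, and both the modulus and the phase evolve on the timescale $\gamma N^{1/2}$.

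For overdamped dynamics this picture has rigorous support. The cubic limiting diffusion goes back to Dawson [5] and was established for rotators by Collet and Dai Pra [6]. Becker and Menegaki studied the spectral gap [7], and Bertini, Giacomin and Poquet proved phase diffusion in the ordered phase [8]. For the inertial model, the recent work [9] treats the diffusion of individual particles at fixed friction.

At weak friction one must take into account the particles trapped by the mean field. Zakharov and Karpman found that trapping makes the collisional damping of a plasma wave decrease as the power $-3/2$ of its amplitude [10]. Barré and Métivier expanded the deterministic Vlasov–Fokker–Planck equation formally near threshold, and found that the usual dissipative bifurcation requires a growth rate smaller than $\xi^{4/3}$ [11]. Inserting the rate $N^{-1/2}$ in their criterion suggests the exponent $3/8$. For $\xi=0$, Yamaguchi and Barré proposed a phenomenological theory of the critical fluctuations [12]. We know of no earlier derivation of the finite $N$ critical dynamics for a friction that vanishes with $N$.

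The purpose of this paper is to give one. We prove the following limits for $N^{1/4}\mathbf M$.

| Friction | Timescale | Limit |
|---|---|---|
| $\xi\gg N^{-3/8}$ | $\gamma N^{1/2}$ | Eq. (1) with $\gamma$ given by Eq. (12) (Theorem 1) |
| $\xi\sim N^{-3/8}$ | $N^{1/2}$ | diffusion with an amplitude-dependent friction tensor (Theorem 2) |
| $N^{-7/16}\ll\xi\ll N^{-3/8}$ | $N^{1/8}/\xi$ | reflected diffusion of the modulus (Theorem 3) |
| $N^{-7/16}\ll\xi\ll N^{-3/8}$ | $N^{7/8}\xi$ | Brownian phase at frozen modulus (Theorem 4) |

The threshold is reached when the trapping width $M^{1/2}\sim N^{-1/8}$ equals the diffusive width $\xi^{1/3}$ of the resonance at zero velocity.

The proofs combine several known tools. These are the Hubbard–Stratonovich field, used for dynamical questions in [13], orthogonal projections around equilibrium as in [14], weak limits in the manner of two-scale convergence [15], and averaging over pendulum orbits [10,16].

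Section 2 defines the model and the notion of convergence. Section 3 derives two exact equations valid at any friction. Section 4 obtains the Landau equation from them. Section 5 rescales them in the critical layer, Section 6 treats the crossover, and Section 7 treats weaker frictions. Technical steps are collected in the Appendices.

## 2 The inertial BMF model

### 2.1 The Langevin equations

Let $e(\theta)=(\cos\theta,\sin\theta)$, $e'=de/d\theta$ and $\mathbf M=N^{-1}\sum_ie(\theta_i)$. The particles $z_i=(\theta_i,v_i)\in\mathbb T\times\mathbb R$ obey

$$\frac{d\theta_i}{dt}=v_i,\qquad \frac{dv_i}{dt}=\mathbf M\cdot e'(\theta_i)-\xi v_i+\sqrt{2\xi T}\,R_i(t),\tag{2}$$

with independent unit white noises $R_i$. The canonical distribution is $\pi_N\propto\exp(-\beta\mathcal H)$, where $\beta=1/T$ and $\mathcal H=\frac12\sum_i v_i^2+\frac N2(1-M^2)$.

### 2.2 The $N$-body Kramers operator

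Put $\partial_v^*=-\partial_v+\beta v$. A single particle in a fixed field $h\in\mathbb R^2$ has generator and equilibrium law

$$L_h=v\partial_\theta+h\cdot e'\,\partial_v-\xi T\partial_v^*\partial_v,\qquad \mu_h\propto\exp[\beta(h\cdot e-v^2/2)].$$

The adjoint $L_h^*$ in $L^2(\mu_h)$ is obtained by changing the sign of the first two terms. We write $\langle\cdot\rangle$ for the average under $\mu_h$ and $\Pi$ for the Maxwellian average over $v$. We also set $\mathring e=e-\langle e\rangle$. For any $h$, the generator of Eq. (2) is

$$L=\sum_iL_h^{(i)}+(\mathbf M-h)\cdot\mathcal B,\qquad \mathcal B=\sum_ie'(\theta_i)\partial_{v_i}.\tag{3}$$

It generates a contraction semigroup on $L^2(\pi_N)$, and $C_c^\infty$ is a core. Indeed, an $L^2$ solution of $(1-L^*)q=0$ is smooth by Hörmander's theorem [17]. Multiplying by $\zeta^2q$, where $\zeta$ is a cutoff function of $\mathcal H/n$, gives $\|\zeta q\|^2\le\xi T\|q\nabla_v\zeta\|^2\to0$ as $n\to\infty$. The identities and bounds below may therefore be checked on $C_c^\infty$.

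### 2.3 The auxiliary field

Let $z$ have law $\pi_N$. Given $z$, let $h$ be Gaussian with mean $\mathbf M$ and covariance $T/N$ times the identity. Then, given $h$, the particles are independent with law $\mu_h$. We denote by $\mathbb E$ and $\|\cdot\|$ the expectation and the $L^2$ norm under this joint law. Gaussian integration by parts reads

$$\mathbb E[(\mathbf M-h)\Phi\,|\,z]=-\frac TN\,\mathbb E[\nabla_h\Phi\,|\,z].\tag{4}$$

### 2.4 The critical window

Throughout the paper, $\xi=\xi_N>0$ and $T=T_N$, with $\sqrt N(T-T_c)\to\alpha\in\mathbb R$. We put $x=N^{1/4}h$ and $\nabla=\nabla_x$. The density of $x$ is $\nu_N\propto e^{-\beta N|h|^2/2}I_0(\beta|h|)^N$.

The Bessel function satisfies $\ln I_0(s)=s^2/4-s^4/64+O(s^6)$ and $\ln I_0(s)\le s^2/4-c\min(s^2,s^4)$ for some $c>0$. Hence $\nu_N$ has uniformly Gaussian tails and converges, locally uniformly with its derivatives, to

$$\nu\propto e^{-V},\qquad V(x)=2\alpha|x|^2+\tfrac14|x|^4.$$

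We consider initial laws whose densities with respect to $\pi_N$ are uniformly integrable, and under which $N^{1/4}\mathbf M(0)$ converges in law. Examples are $\pi_N$ itself and $\pi_N$ conditioned on $N^{1/4}\mathbf M$ lying in a fixed disc.

We say that the magnetization *converges on the timescale* $\tau=\tau_N$ to a process $X$ if, for all such data, the finite-dimensional distributions of $N^{1/4}\mathbf M(\tau t)$ converge to those of $X$ started from the limiting initial law. The same definition applies to the modulus alone. The equilibrium correlation functions then converge as well, since $N^{1/4}\mathbf M=\mathbb E[x|z]$ has bounded moments.

## 3 The first two equations of the hierarchy

### 3.1 The resolvent equation

Fix $f\in C_c(\mathbb R^2)$ with $|f|\le1$. Let $u$ be the solution of

$$u-\tau Lu=f(N^{1/4}\mathbf M).$$

It is symmetric in the particles. Define $\delta=(\tau\xi T)^{-1/2}$ and the dissipation $\mathcal D_N=\delta^{-2}\|\nabla_vu\|^2$. Multiplication by $u$ gives

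$$\|u\|^2+\mathcal D_N=\mathbb E[u\,f(N^{1/4}\mathbf M)]\le1.\tag{5}$$

We introduce three projections of $u$:

$$\bar u_N=\mathbb E[u|h],\qquad y=\sqrt N\,\big(\mathbb E[u|h,z_1]-\bar u_N\big),\qquad P_N=\tau N^{-3/4}\,\mathbb E[\mathcal Bu|h].$$

Conditional independence and Jensen's inequality give

$$\|\bar u_N\|^2+\|y\|^2\le1,\qquad \|\partial_vy\|^2\le\delta^2\mathcal D_N,\qquad \|P_N\|\le\tau N^{-1/4}\delta.\tag{6}$$

Differentiating $\mu_h^{\otimes N}$ with respect to $h$ gives

$$\nabla\bar u_N=\beta N^{1/4}\langle ye\rangle.\tag{7}$$

We extract subsequences freely. We may thus assume that $\bar u_N\sqrt{\nu_N}\to\bar u\sqrt\nu$ weakly in $L^2$ and that $\mathcal D_N\to\mathcal D$. For a test field $a\in C_c^\infty$, we then have $\mathbb E[a\cdot\nabla\bar u_N]\to\int a\cdot\nabla\bar u\,d\nu$, with $\nabla\bar u$ understood as a distribution. The following criterion is proved in Appendix A.

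**Lemma 1.** *Let $\mathcal E$ be a Dirichlet form on $L^2(\nu)$. Suppose that, for every $f$ and every limit point, $\bar u$ lies in the domain of $\mathcal E$ and*

$$\mathcal E(\bar u,\bar u)\le\mathcal D,\qquad \int g(f-\bar u)\,d\nu=\mathcal E(\bar u,g)\quad\text{for all } g \text{ in a core}.$$

*Then the magnetization converges on the timescale $\tau$ to the process associated with $\mathcal E$. The same holds for the modulus if all functions are restricted to be radial.*

### 3.2 The equations for the projections

Multiply $\tau Lu=u-f$ by a test function $g(x)$ and average. The first term of Eq. (3) contributes nothing. Applying Eq. (4) to the second term gives the conservation law

$$\mathbb E\big[g(x)\big(f(N^{1/4}\mathbf M)-u\big)\big]=T\,\mathbb E[P_N\cdot\nabla g].\tag{8}$$

Next, let $\chi(x,\theta,v)$ be smooth, with compact support in $x$ and polynomial growth in $v$. Put $\Xi=N^{-1/2}\sum_i(\chi(x,z_i)-\langle\chi\rangle)$ and $j=\nabla\chi$. Then

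$$\nabla_h\Xi=-\beta\sqrt N\langle\chi\mathring e\rangle+N^{1/4}\mathcal R,\qquad \mathcal R=N^{-1/2}\sum_i\big(j(x,z_i)-\langle j\rangle\big).$$

Equations (3) and (4) now give the exact identity

$$\mathbb E[yL_h^*\chi]+\frac{N^{1/4}}{\tau}\mathbb E[P_N\cdot\langle\chi\mathring e\rangle]=\mathbb E[\Xi Lu]+TN^{-3/4}\,\mathbb E[\mathcal Bu\cdot\mathcal R].\tag{9}$$

The first term on the right is at most $2\|\chi\|/\tau$ in absolute value. The second contains the two-body correlations and is estimated in Appendix B. Write $j-\Pi j=\partial_v^*\rho$ and define

$$[\![j]\!]=\min\big(\|j\|,\ \|\Pi j\|+\|\rho\|+N^{-1/2}\|j\|\big).$$

The result is

$$\mathbb E[yL_h^*\chi]+\frac{N^{1/4}}{\tau}\mathbb E[P_N\cdot\langle\chi\mathring e\rangle]=O\Big(\frac{\|\chi\|}{\tau}+\delta N^{-1/4}[\![\nabla\chi]\!]\Big).\tag{10}$$

### 3.3 The density modes

The Gaussian Poincaré inequality and Eq. (6) give

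$$\|y-\Pi y\|\le\sqrt T\,\delta,\qquad \|\partial_v^*(y-\Pi y)\|\le\sqrt2\,\delta.\tag{11}$$

To control $\Pi y$, take $\chi=v\,b(x,\theta)$ in Eq. (10). Since $\langle\chi\mathring e\rangle=0$, we get

$$\mathbb E[y(v^2\partial_\theta b+h\cdot e'b+\xi vb)]=O(\tau^{-1}+\delta).$$

The three terms on the left are $T\,\mathbb E[\Pi y\,\partial_\theta b]+O(\delta)$, $O(N^{-1/4})$ and $\xi T\,\mathbb E[b\,\partial_vy]=O(\xi\delta)$. If the errors vanish, every weak limit of $\Pi y$ is independent of $\theta$. It is then zero, because $\langle y\rangle=0$. We have shown the following.

**Lemma 2.** *If $\tau\to\infty$ and $(1+\xi)\delta\to0$, then $\Pi y\to0$ weakly in $L^2_{\rm loc}(\mathbb R^2\times\mathbb T)$.*

## 4 The stochastic Landau equation for $\xi\gg N^{-3/8}$

### 4.1 The kinetic coefficient

Let $\psi(\theta,v)$ be the integral over $t>0$ of the mean of $e(\theta(t))$ for a free particle started at $(\theta,v)$. Put $\psi^*(\theta,v)=\psi(\theta,-v)$. Then $-L_0\psi=-L_0^*\psi^*=e$. Averaging these equations over $v$ gives $\Pi(v\psi)=-\Pi(v\psi^*)=e'$.

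At equilibrium, the free displacement is Gaussian with variance $2T\xi^{-2}(\xi t-1+e^{-\xi t})$. Therefore, under $\mu_0$,

$$\langle\psi\otimes e\rangle=\langle\psi^*\otimes e\rangle=\xi T\langle\partial_v\psi\otimes\partial_v\psi\rangle=T\gamma\,\mathrm{Id},$$

where

$$\gamma=\frac1{2T}\int_0^\infty\exp\Big[-\frac{T}{\xi^2}\big(\xi t-1+e^{-\xi t}\big)\Big]dt.\tag{12}$$

We take $\tau=\gamma\sqrt N$. Appendix C shows that $\gamma\asymp1+\xi$ and $\|\psi\|\le C(\xi^{-1/6}+\xi)$. Hence

$$\eta:=\delta\|\psi\|\le CN^{-1/4}(1+\xi^{-2/3}).$$

If $\xi N^{3/8}\to\infty$, then $\eta\to0$ and Lemma 2 applies.

### 4.2 The evolution of the magnetization

Take $\chi=a(x)\cdot\psi^*$, so that $L_h^*\chi=-a\cdot e-h\cdot e'\partial_v\chi$. Multiply Eq. (10) by $N^{1/4}$. Its right side becomes $O(\eta)$, and its left side consists of three terms.

- The term $-N^{1/4}\mathbb E[y\,a\cdot e]$ equals $-T\,\mathbb E[a\cdot\nabla\bar u_N]$ by Eq. (7).
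- The term $-\mathbb E[y\,x\cdot e'\partial_v\chi]$ tends to zero. The contribution of $y-\Pi y$ is $O(\eta)$ by Eq. (11). That of $\Pi y$ vanishes by Lemma 2, since $\Pi\partial_v\chi=-\beta a\cdot e'$.
- The term $\gamma^{-1}\mathbb E[P_N\cdot\langle\chi\mathring e\rangle]$ equals $T\,\mathbb E[P_N\cdot a]+O(\eta)$. This follows from Eq. (6) and $\langle\chi\mathring e\rangle=T\gamma a+O(N^{-1/4}\|\psi\|)$.

Consequently $\mathbb E[P_N\cdot a]\to\int a\cdot\nabla\bar u\,d\nu$.

Now take $\chi=a\cdot\psi$ and use $L_0^*\psi=e-2\xi T\partial_v^*\partial_v\psi$. The same three estimates give

$$T\,\mathbb E[a\cdot\nabla\bar u_N]+T\,\mathbb E[P_N\cdot a]-2\xi TN^{1/4}\,\mathbb E[\partial_vy\;a\cdot\partial_v\psi]\to0.$$

The Cauchy–Schwarz inequality and Eq. (6) then yield

$$\tfrac12\Big|\int a\cdot\nabla\bar u\,d\nu\Big|\le\Big(\tfrac12\mathcal D\int|a|^2d\nu\Big)^{1/2}.$$

Thus $\frac12\int|\nabla\bar u|^2d\nu\le\mathcal D$. Together with Eq. (8), this verifies Lemma 1 for $\mathcal E(g,g)=\frac12\int|\nabla g|^2d\nu$.

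**Theorem 1.** *If $\xi N^{3/8}\to\infty$, the magnetization converges on the timescale $\gamma\sqrt N$ to the solution of*

$$\frac{dX}{dt}=-\Big(2\alpha+\frac{|X|^2}{2}\Big)X+\mathbf R(t).$$

In the original variables this is Eq. (1) with the coefficient (12).

*Remark:* At $T_c$, we have $\gamma\sim2\xi$ for $\xi\to\infty$, which returns the result of [4]. For $\xi\to0$ we have $\gamma\to\sqrt\pi$. In the whole range $N^{-3/8}\ll\xi\ll1$ the critical time is thus $\sqrt{\pi N}$, independently of the friction.

## 5 The critical layer

### 5.1 The scaled variables

We now set

$$\ell=N^{-1/8},\qquad w=v/\ell,\qquad \kappa_N=\xi TN^{3/8},\qquad \tau=\lambda\sqrt N,$$

where $\lambda$ will be $1$, $1/\kappa_N$ or $\kappa_N$. We assume that $\kappa_N$ is bounded and that $\kappa_N\gg\ell^{1/2}$, that is, $\xi\gg N^{-7/16}$. Then $\delta^2=\ell/(\lambda\kappa_N)\to0$ in all three cases, and Lemma 2 applies. From now on $\partial=\partial_w$ and $\iint$ denotes integration over $d\theta\,dw$.

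Write $x=r\,e(\phi)$ and $x^\perp=r\,e'(\phi)$. The motion in the layer is that of a pendulum, with energy and transport operator

$$H=\frac{w^2}2-x\cdot e,\qquad A=w\partial_\theta+x\cdot e'\,\partial .$$

We have $AH=0$ and $Aw=-x^\perp\cdot e$. Particles with $H<r$ are trapped. Define

$$S_r(E)=\iint_{H<E}1,\qquad J_r(E)=\iint_{H<E}\cos(\theta-\phi).$$

These functions are positive for $E>-r$ and satisfy $S_r(E)=\sqrt r\,S_1(E/r)$ and $J_r(E)=\sqrt r\,J_1(E/r)$. For large $E$, we have $S_1=4\pi\sqrt{2E}\,(1+O(E^{-2}))$ and $J_1=O(E^{-1/2})$. Changing variables from $w$ to $H$ gives

$$\iint w^2K(H)=\int KS_r\,dE,\qquad \iint_{H>r}|w|K(H)=4\pi\int_r^\infty K\,dE,\tag{13}$$

and, for $k\in C_c^\infty(\mathbb R)$,

$$\iint k(H)\,e=-\frac xr\int k'J_r\,dE.\tag{14}$$

Two finite positive constants will appear:

$$C_\parallel=\pi^{-3/2}\int_{-1}^\infty\frac{J_1^2}{S_1}\,dE,\qquad C_\perp=\pi^{-3/2}\Big[16+\int_1^\infty\Big(S_1'-\frac{16\pi^2}{S_1}\Big)dE\Big].\tag{15}$$

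### 5.2 The test functions

We use functions $\chi(x,\theta,w)$ for which

$$A\chi=-a(x)\cdot e+\partial W.\tag{16}$$

There are four families. In each of them $a$ and $b$ belong to $C_c^\infty$.

**(T1)** $\chi=b(x)\chi_0(\theta,w)$, where $\chi_0\in C_c^\infty$ and $\int w\chi_0\,dw$ is independent of $\theta$. Here $a=0$, and $W=\int_{-\infty}^ws\,\partial_\theta\chi\,ds+x\cdot e'\chi$ has compact support.

**(T2)** $\chi_a=\sigma(w)\,a\cdot e'$. The function $\sigma$ is fixed, smooth and odd, equals $1/w$ for $|w|\ge1$, and satisfies $\int(1-w\sigma)\,dw=0$. Here

$$W_a=a\cdot e\int_{-\infty}^w(1-s\sigma)\,ds+x\cdot e'\chi_a,$$

which is odd in $w$.

**(T3)** $\chi=b(x)\,k(H/r)$ with $k\in C_c^\infty(\mathbb R)$. Here $a=W=0$.

**(T4)** $\chi=b(x)\,[w-\sqrt r\,\mathrm{sgn}(w)\,k(H/r)]$. The function $k$ is smooth, vanishes near $(-\infty,1]$, and equals $\sqrt{2E}$ for large $E$. Here $a=b\,x^\perp$ and $W=0$.

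In (T3) and (T4), $b$ vanishes near $x=0$.

In all four families, $\chi$, $\nabla\chi$, $\partial\chi$, $W$ and $\nabla_{x,\theta}W$ are $O((1+|w|)^{-1})$. The even part of $\chi$ in $w$ has compact support, and $\iint\chi e$ will denote the integral of that part. It follows (Appendix B) that $\|\chi\|=O(\ell^{1/2})$ and $[\![\nabla\chi]\!]=O(\ell)$.

### 5.3 The equation in the layer

The law of $(x,\theta,w)$ has density $\ell\,\nu_Nm_N$. The factor $m_N$ is bounded for bounded $x$, and $m_N=c_0+O(\ell^2)$ on compact sets, with $c_0=1/(2\pi^{3/2})$.

Put $U_N=(\lambda\kappa_N)^{1/2}\partial_vy$. Equation (6) gives $\ell^{-1}\|U_N\|^2\le\mathcal D_N$. Along a subsequence there is therefore a function $U$ such that

$$\ell^{-1}\mathbb E[U_N\Phi]\to c_0\int\!\!\iint U\Phi\,d\nu,\qquad c_0\int\!\!\iint U^2\,d\nu\le\mathcal D,\tag{17}$$

for every $\Phi\in L^2(dx\,d\theta\,dw)$ with compact support in $x$.

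Equation (16) implies

$$L_h^*\chi=\ell\,a\cdot e+\ell^2\partial_v^*(W-\kappa_N\partial\chi)-\beta\ell^3wW.$$

We insert this in Eq. (10), multiply by $\lambda\ell^{-3}$, and use Eq. (7). We also replace $\ell^{-1}\langle\chi\mathring e\rangle$ by $c_0\iint\chi e$, at a cost $O(\ell^2\|P_N\|)=O(\lambda\delta)$. This gives

$$\lambda T\,\mathbb E[a\cdot\nabla\bar u_N]+\sqrt{\frac{\lambda}{\kappa_N}}\;\ell^{-1}\mathbb E[U_N(W-\kappa_N\partial\chi)]+c_0\,\mathbb E\Big[P_N\cdot\iint\chi e\Big]=\beta\lambda\,\mathbb E[y\,wW]+O(\ell^{3/2}+\lambda\delta).\tag{18}$$

The function $wW$ is bounded, and the functions $\Pi(wW)$ are equicontinuous in $(x,\theta)$. Hence $\mathbb E[y\,wW]\to0$, by Eq. (11) and Lemma 2.

The limits of Eq. (18) will be linear in $a$ or $b$. Using countable dense sets of profiles $\chi_0$ and $k$, we may read them at almost every fixed $x$.

At fixed $x$, suppose that $U\in L^2$, $\kappa\ge0$, and that a distribution $s$ satisfies

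$$\iint U(\kappa\,\partial\chi-W)=\iint s\chi\quad\text{for all }\chi\text{ in (T1)}.\tag{19}$$

Put $Y_0=\int_0^wU$. The distribution $s+(A+\kappa\partial^2)Y_0$ vanishes on every $\chi$ with $\partial_\theta\int w\chi\,dw=0$. It is therefore of the form $w\,q'(\theta)$, for a distribution $q$ on $\mathbb T$. Setting $Y=Y_0-q$ proves the following.

**Lemma 3.** *If Eq. (19) holds, then $U=\partial Y$ for a distribution $Y$ satisfying $-(A+\kappa\partial^2)Y=s$.*

## 6 The crossover at $\xi\sim N^{-3/8}$

### 6.1 The friction tensor

Fix $\kappa>0$ and $x,P\in\mathbb R^2$, and consider the problem

$$-(A+\kappa\partial^2)Y=P\cdot e,\qquad \partial Y\in L^2(\mathbb T\times\mathbb R).\tag{20}$$

Appendix D shows that it has a solution, unique up to a constant. We define a symmetric matrix $\Gamma(x)$ by

$$P\cdot\Gamma P=\pi^{-3/2}\kappa\iint(\partial Y)^2.\tag{21}$$

The same Appendix shows that $\Gamma$ is continuous and positive definite, and that

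$$a\cdot\Gamma P=\pi^{-3/2}\iint\partial Y\,(\kappa\,\partial\chi_a-W_a).\tag{22}$$

The eigenvectors of $\Gamma$ are $x$ and $x^\perp$. The eigenvalues $\gamma_\parallel$ and $\gamma_\perp$ depend only on $s=r/\kappa^{2/3}$, and

$$\gamma_\parallel(0)=\gamma_\perp(0)=\sqrt\pi,\qquad \gamma_\parallel(s)\ge C_\parallel s^{3/2}.\tag{23}$$

### 6.2 The evolution of the magnetization

Assume $\kappa_N\to\kappa\in(0,\infty)$ and take $\lambda=1$. The right side of Eq. (18) tends to zero.

First choose $\chi=(b(x)\cdot e)\,k(w)$, with $b$ a vector field and $k\in C_c^\infty$ even and of integral one. This is a sum of two (T1) functions, and $\iint\chi e=\pi b$. Equations (17) and (18) show that $\mathbb E[P_N\cdot b]\to\int P\cdot b\,d\nu$ for some $P\in L^2_{\rm loc}$.

We can now pass to the limit for every test function. The family (T2) shows that $\nabla\bar u\in L^2_{\rm loc}$. For almost every $x$,

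$$\tfrac12\,a\cdot\nabla\bar u+c_0\kappa^{-1/2}\iint U(W-\kappa\,\partial\chi)+c_0\,P\cdot\iint\chi e=0.$$

By Lemma 3, the family (T1) gives $U=\sqrt\kappa\,\partial Y$, where $Y$ solves Eq. (20). The family (T2) and Eq. (22) then give $\nabla\bar u=\Gamma P$. Equation (21) gives $c_0\iint U^2=\frac12P\cdot\Gamma P$.

By Eqs. (8) and (17), the two conditions of Lemma 1 hold for

$$\mathcal E(g,g)=\frac12\int\nabla g\cdot\Gamma^{-1}\nabla g\,d\nu.\tag{24}$$

The domain consists of all functions in $L^2(\nu)\cap H^1_{\rm loc}$ with finite energy. Radial cutoffs and mollification show that $C_c^\infty$ is a core, because $\gamma_\parallel$ is bounded below.

**Theorem 2.** *If $\xi TN^{3/8}\to\kappa\in(0,\infty)$, the magnetization converges on the timescale $\sqrt N$ to the diffusion with Dirichlet form (24). Its Fokker–Planck equation is*

$$\frac{\partial\varrho}{\partial t}=\frac12\nabla\cdot\big[\Gamma(x)^{-1}(\nabla\varrho+\varrho\nabla V)\big].$$

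*Remark:* By Eq. (23), $\Gamma$ is not constant. No choice of $\gamma$ in Eq. (1) reproduces this limit, so the exponent in Theorem 1 is sharp.

## 7 The splitting of the critical time for $\xi\ll N^{-3/8}$

In this section $\kappa_N\to0$ and $\ell^{1/2}/\kappa_N\to0$. All test functions vanish near $x=0$.

### 7.1 The evolution of the modulus

Take $\lambda=1/\kappa_N$, so that $\lambda\delta=\ell^{1/2}/\kappa_N\to0$. Let $f$ be radial. By rotation and reflection symmetry, $\bar u_N$ is radial and $P_N$ is parallel to $x$.

For the family (T3), Eq. (18) reduces to

$$c_0\,\mathbb E\Big[P_N\cdot\iint\chi e\Big]=\ell^{-1}\mathbb E[U_N\partial\chi]+o(1).$$

In view of Eq. (14), $P_N$ converges away from the origin, against test functions, to a field $p\,x/r$ with $p\in L^2_{\rm loc}$. For almost every $x$,

$$\iint U\,\partial[k(H)]=-p\int k'J_r\,dE.\tag{25}$$

For the families (T1) and (T2), multiply Eq. (18) by $\kappa_N$. The term containing $P_N$ then tends to zero, and we obtain

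$$\tfrac12\,a\cdot\nabla\bar u+c_0\iint UW=0.\tag{26}$$

By Lemma 3, the family (T1) gives $U=\partial Y$ with $AY=0$. The even part of $Y$ in $w$ satisfies the same equation. On the half space $w>0$ the level curves of $H$ are connected, so this even part depends only on $H$ there. Thus the odd part of $U$ has the form $wK(H)$, with $K\in L^2(S_r\,dE)$. Equations (13) and (25) then give

$$K=-p\,J_r/S_r.$$

It remains to use (T2) with $a=x/r$. Equations (14) and (16) give

$$\iint w\,k'(H)\,W_a=-\iint k(H)\,a\cdot e=\int k'J_r\,dE.$$

By density in $L^2(S_r\,dE)$, we may replace $k'$ by $K$ in the first and last expressions. Since $W_a$ is odd, Eq. (26) yields

$$\partial_r\bar u=C_\parallel r^{3/2}p,\qquad c_0\iint U^2\ge c_0\int K^2S_r\,dE=\tfrac12C_\parallel r^{3/2}p^2.$$

Consider the form

$$\mathcal E(g,g)=\frac1{2C_\parallel}\int r^{-3/2}(\partial_rg)^2\,d\nu$$

on all radial functions in $L^2(\nu)$ with finite energy. Equation (17) gives $\mathcal E(\bar u,\bar u)\le\mathcal D$. Equation (8) gives the second condition of Lemma 1 for radial $g\in C_c^\infty$ that are constant near the origin. These functions form a core: replace $g(r)$ by $g(\max(r,\varepsilon))$, cut off at infinity, and mollify. This maximal domain corresponds to reflection at $r=0$.

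**Theorem 3.** *If $N^{-7/16}\ll\xi\ll N^{-3/8}$, the modulus of the magnetization converges on the timescale $t_R=N^{1/8}/(\xi T)$ to the diffusion on $[0,\infty)$, reflected at $0$, with generator*

$$\frac{1}{2C_\parallel r^{3/2}}\Big[\frac{d^2}{dr^2}-\Big(\frac1{2r}+4\alpha r+r^3\Big)\frac d{dr}\Big].$$

*Remark:* Near the origin, $r^{7/4}$ behaves like a Bessel process of dimension $8/7$. The limiting modulus therefore reaches zero, which does not happen for Eq. (1).

### 7.2 The evolution of the phase

Take $\lambda=\kappa_N$, so that $\lambda\delta=\ell^{1/2}$, and let $f$ be arbitrary. As in Section 6.2, $P_N$ converges to some $P\in L^2_{\rm loc}$. For the families (T1) and (T3), Eq. (18) gives

$$\iint UW+P\cdot\iint\chi e=0.$$

The family (T3) and Eq. (14) show that $P\cdot x=0$, so we write $P=\omega x^\perp$. The family (T1) and Lemma 3 give $U=\partial Y$ with $-AY=\omega x^\perp\cdot e$. Hence $Y=\omega w+Z$ with $AZ=0$.

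In the trapped region the orbits are closed and symmetric in $w$, so $Z$ is even there. Outside it, $Z$ is a function of $H$ on each of the two branches. The even part of $U$ therefore has the form

$$U^{\rm ev}=\omega-|w|K(H),\qquad K=0\ \text{ for } H<r.$$

For the family (T4), both $W$ and $\iint\chi e$ vanish. We can divide Eq. (18) by $\kappa_N$, and the error still tends to zero. This gives

$$\tfrac12\,\partial_\phi\bar u=c_0\iint U^{\rm ev}\big[1-|w|\,r^{-1/2}k'(H/r)\big].\tag{27}$$

Subtract the identities (27) for two different choices of $k$. By Eq. (13), $4\pi\omega-KS_r$ is then orthogonal to the derivative of every function in $C_c^\infty(r,\infty)$, so it is constant. Thus $U^{\rm ev}$ equals $\omega U_*$ plus a multiple of $|w|\mathbf 1_{H>r}/S_r(H)$, where

$$U_*=1-\frac{4\pi|w|}{S_r(H)}\mathbf 1_{H>r}.$$

The function $U_*$ is $O(w^{-2})$ and belongs to $L^2$. The other function does not, because $\int^\infty dE/S_r=\infty$. Therefore $U^{\rm ev}=\omega U_*$.

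By Eq. (13), $U_*$ is orthogonal to every square integrable function of the form $|w|\tilde K(H)\mathbf 1_{H>r}$. The bracket in Eq. (27) may thus be replaced by $U_*$. Since $S_1(1)=16$, Eq. (13) also gives $\iint U_*^2=\pi^{3/2}C_\perp\sqrt r$. We conclude that

$$\partial_\phi\bar u=C_\perp\sqrt r\,\omega,\qquad c_0\iint U^2\ge\tfrac12C_\perp\sqrt r\,\omega^2.$$

Equations (8) and (17) now verify Lemma 1 for

$$\mathcal E(g,g)=\frac1{2C_\perp}\int r^{-1/2}(\partial_\phi g)^2\,d\nu.$$

The domain consists of all functions in $L^2(\nu)$ with finite energy, and $C_c^\infty(\mathbb R^2\setminus\{0\})$ is a core.

**Theorem 4.** *If $N^{-7/16}\ll\xi\ll N^{-3/8}$, the magnetization converges on the timescale $t_\phi=\xi TN^{7/8}$ to a process whose modulus $r$ is constant in time. Given $r$, its phase is a Brownian motion with variance $t/(C_\perp\sqrt r)$.*

*Remark:* In the original variables, the tangential friction that replaces $\gamma$ is $C_\perp\xi TM^{-3/2}$. This is the dependence on amplitude found in [10] for a steady wave. The radial friction is $C_\parallel M^{3/2}/(\xi T)$.

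## 8 Conclusion

The stochastic Landau equation of [4] describes the critical BMF model for every friction $\xi\gg N^{-3/8}$, once $2\xi$ is replaced by the coefficient (12). It fails at $\xi\sim N^{-3/8}$, where the friction acting on the magnetization is set by a nonlinear critical layer.

For $\xi=N^{-q}$ with $0\le q<7/16$, Theorems 1–4 give the timescales

$$t_R\asymp N^{\max(1/2,\;1/8+q)},\qquad t_\phi\asymp N^{\min(1/2,\;7/8-q)}.$$

Below the threshold, reducing the friction slows down the modulus and speeds up the phase, with $t_Rt_\phi=N$. The equilibrium distribution is the same in all regimes.

The convergence proved here is that of finite-dimensional distributions, for the initial data of Section 2.4. The condition $\xi\gg N^{-7/16}$ comes from our error estimates, notably the one for the two-body term in Eq. (9), and we do not claim that it is optimal. The passage to the Hamiltonian regime discussed in [12] is not covered.

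## Appendix A: The convergence criterion

Let $\mathcal L$ be the generator of $\mathcal E$. The hypotheses of Lemma 1 give

$$\bar u=(1-\mathcal L)^{-1}f,\qquad \int f\bar u\,d\nu=\int\bar u^2d\nu+\mathcal E(\bar u,\bar u).$$

Since $x-N^{1/4}\mathbf M\to0$ in $L^2$, the right side of Eq. (5) tends to $\int f\bar u\,d\nu$. The inequality $\mathcal E(\bar u,\bar u)\le\mathcal D$ then implies $\limsup\|u\|^2\le\int\bar u^2d\nu$.

Define contractions from $L^2(\nu)$ to $L^2(\pi_N)$ by

$$\iota_Ng=\mathbb E\big[g(x)\sqrt{\nu(x)/\nu_N(x)}\,\big|\,z\big].$$

For bounded continuous $g$, we have $\|\iota_Ng-g(N^{1/4}\mathbf M)\|\to0$. Weak convergence gives $\mathbb E[u\,\iota_N\bar u]\to\int\bar u^2d\nu$. It follows that

$$\|u-\iota_N\bar u\|\to0,\qquad \|\tau Lu-\iota_N\mathcal L\bar u\|\to0.$$

The limit does not depend on the subsequence, and the multiples of the functions $\bar u$ form a core of $\mathcal L$. Trotter's theorem [18, Ch. 1, Thm. 6.1] states that such an approximation on a core implies

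$$\|e^{t\tau L}\iota_Ng-\iota_Ne^{t\mathcal L}g\|\to0\qquad\text{for all }g\in L^2(\nu),\ t\ge0.$$

This mode of convergence is preserved under multiplication by bounded continuous functions of $N^{1/4}\mathbf M$. By the Markov property and induction, the expectation of $\prod_kf_k(N^{1/4}\mathbf M(\tau t_k))$, viewed as a function of the initial state, converges in the same sense. Its limit can be approximated in $L^2(\nu)$ by continuous functions with the same bound. Uniform integrability of the initial densities then allows us to integrate over the initial state, which proves the lemma.

## Appendix B: The two-body term

We show that $|\mathbb E[\mathcal Bu\cdot\mathcal R]|\le C\sqrt N\,\delta\,[\![j]\!]$.

We have $\|\mathcal Bu\|\le\sqrt N\delta$, and $\|\mathcal R\|\le\|j\|$ by conditional independence. This gives the bound with $\|j\|$.

For the other bound, write $j=\Pi j+\partial_v^*\rho$. The part $\Pi j$ contributes at most $\sqrt N\delta\|\Pi j\|$. The remaining part is

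$$N^{-1/2}\sum_{i,k}\mathbb E\big[\partial_{v_i}u\;e'(\theta_i)\cdot(\partial_v^*\rho)(z_k)\big].$$

The terms $i=k$ contribute at most $\delta\|j\|$. For $i\ne k$, integrate by parts in both $v_i$ and $v_k$. These terms become

$$\beta N^{-1/2}\sum_k\mathbb E\Big[\partial_{v_k}u\;\rho(z_k)\cdot\sum_{i\ne k}v_i\,e'(\theta_i)\Big].$$

Given $h$ and $z_k$, the inner sum has mean square at most $NT$. The whole expression is therefore at most $\sqrt{\beta N}\,\delta\|\rho\|$, as required.

Now let $\chi$ be a test function of Section 5.2. The bound $|\chi|+|j|\le C/(1+|v|/\ell)$ gives $\|\chi\|+\|j\|=O(\ell^{1/2})$. Since the even part of $j$ has compact support in $w$, we have $|\Pi j|\le C\ell$. For $v>0$,

$$\rho=\int_v^\infty(j-\Pi j)(s)\,e^{-\beta(s^2-v^2)/2}\,ds,$$

and there is a similar formula for $v<0$. Hence $|\rho|\le C\ell\,(1+|\ln|v||)$, and $[\![j]\!]=O(\ell)$.

## Appendix C: The estimates for a free particle

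The exponent in Eq. (12) is comparable to $-\min(t^2,t/\xi)$, which gives $\gamma\asymp1+\xi$.

Put $s(t)=(1-e^{-\xi t})/\xi$, which is comparable to $\min(t,1/\xi)$. In complex notation,

$$\psi=e^{i\theta}\int_0^\infty\exp\Big[ivs(t)-\xi T\int_0^ts^2\Big]dt.$$

For $\xi\ge1$, the integrand has modulus at most $Ce^{-ct/\xi}$, so $|\psi|\le C\xi$.

For $\xi\le1$, the times $t>1/\xi$ contribute $O(1)$. On $[0,1/\xi]$ we have $ds/dt\ge1/3$. The squared $L^2(\mu_0)$ norm of the remaining part is therefore at most

$$\int_0^{1/\xi}\!\!\int_0^{1/\xi}e^{-T(s(t)-s(t'))^2/2}\,e^{-c\xi t^3}\,dt'\,dt\le C\xi^{-1/3}.$$

Finally, $\mu_h$ and $\mu_0$ are uniformly comparable for bounded $x$.

## Appendix D: The Kramers equation in the critical layer

**Energy identity.** Put $Y=\chi_P+Z$, with $\chi_P$ from (T2). Equation (20) becomes

$$-(A+\kappa\partial^2)Z=\partial\Theta,\qquad \Theta=W_P+\kappa\,\partial\chi_P\in L^2.$$

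Every distributional solution is smooth by Hörmander's theorem [17], since $[\partial,A]=\partial_\theta$. If $\partial Z\in L^2$, then $\int Z^2d\theta=o(|w|)$ for large $|w|$.

Let $\zeta$ be a cutoff function of $H/n^2$. Then $A\zeta=0$, and $\partial\zeta=O(1/n)$ is supported in $|w|\le Cn$. Hence $\iint Z^2(\partial\zeta)^2\to0$. Multiplying the equation by $\zeta^2Z$ and letting $n\to\infty$ gives

$$\kappa\iint(\partial Z)^2=-\iint\Theta\,\partial Z.\tag{28}$$

For $P=0$ this forces $\partial Z=0$, and then $Z$ is constant. This proves uniqueness.

**Existence.** For $\chi$ in (T1), we have $\iint W\partial\chi=-\iint\chi A\chi=0$. Thus $\kappa\,\partial\chi-W$ has $L^2$ norm at least that of $\kappa\,\partial\chi$. The linear functional

$$\kappa\,\partial\chi-W\ \mapsto\ -\iint\Theta\,\partial\chi$$

is therefore well defined and bounded. The Riesz theorem gives $U\in L^2$ satisfying Eq. (19) with $s=\partial\Theta$, and Lemma 3 gives $Z$.

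**The formula (22).** By parity, $\iint W_P\,\partial\chi_P=0$. Expanding $\iint(\partial Z+\partial\chi_P)^2$ and using Eq. (28) gives Eq. (22) for $a=P$.

The reflection $(\theta-\phi,w)\to(\phi-\theta,-w)$ commutes with $A$ and $\partial^2$. The radial and tangential data have opposite parities under it. The cross terms therefore vanish on both sides of Eq. (22), which proves that formula in general.

**Positivity and continuity.** If $\partial Y=0$, then $w\partial_\theta Y=-P\cdot e$, which forces $P=0$. Hence $\Gamma$ is positive definite.

By Eq. (28), $\partial Y$ is bounded in $L^2$, locally uniformly in $x$. If $x_n\to x$, every weak limit of the corresponding $\partial Y_n$ satisfies Eq. (19) at $x$ with $s=P\cdot e$. By Lemma 3 and uniqueness, it equals $\partial Y$. Equation (22) then shows that $\Gamma$ is continuous.

**The properties (23).** The substitution $w\to\kappa^{1/3}w$, $x\to\kappa^{2/3}x$, $Y\to\kappa^{-1/3}Y$ reduces the problem to $\kappa=1$ and leaves Eq. (21) unchanged.

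For $x=0$ and $\kappa=1$, the two solutions are the real and imaginary parts of $e^{i\theta}\int_0^\infty e^{iwt-t^3/3}dt$. Plancherel's formula gives $\iint(\partial Y)^2=\pi^2$ for each of them, so $\Gamma(0)=\sqrt\pi\,\mathrm{Id}$.

Finally, take $P=x/r$ and test Eq. (20) with $k(H)$. By Eq. (14),

$$\kappa\iint\partial Y\,\partial[k(H)]=-\int k'J_r\,dE.$$

We apply the Cauchy–Schwarz inequality with Eq. (13) and optimize over $k$. This gives $\kappa^2\iint(\partial Y)^2\ge\int J_r^2/S_r\,dE$, that is, $\gamma_\parallel\ge C_\parallel r^{3/2}/\kappa$.
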